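\documentclass[12pt]{article}
\usepackage{a4,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathop{\mathbf{pr}}}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\bf\Large A short proof that nonlinear first-order delay systems
have at most three point symmetries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
\begin{quotation}
Dorodnitsyn, Kozlov, Meleshko and Winternitz showed that a first-order
delay ordinary differential system with a symmetry algebra of dimension
$n\geq4$ is equivalent to a linear one whose delay does not depend on the
solution. Their argument goes through the classification of Lie algebras of
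vector fields in the plane. A direct proof is given here, based on a single
pair of commuting symmetries. It also yields the list of algebras that a
nonlinear system can admit. Infinite-dimensional algebras, which lie outside
that classification, are treated as well.
\end{quotation}

\section{\large\bf Introduction}

It has been known since Lie that a differential equation with sufficiently
many symmetries is often a linear equation in disguise \cite{Olver}.
Dorodnitsyn, Kozlov, Meleshko and Winternitz \cite{DKMW} found a result of
this kind for a first-order delay equation coupled to a relation that
determines the delay. Such a pair is called a delay ordinary differential
system (DODS). By Theorem~4.5 of \cite{DKMW}, a DODS with a symmetry algebra
of dimension $n\geq4$ is linearizable. Linear systems were studied further
in \cite{linear}, and the subject is reviewed in \cite{review}.

The proof in \cite{DKMW} starts from the list of all finite-dimensional Lie
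algebras of planar vector fields, due to Lie and, over $\mathbb R$, to
Gonz\'alez-L\'opez, Kamran and Olver \cite{GKO}. The 22 four-dimensional
realizations and the algebras of higher dimension are inspected for a pair of
pointwise proportional fields. Two algebras have no such pair and are
excluded by computing invariants. Azad, Biswas and their coauthors have
shortened the proof of Lie's list \cite{ABMS,ABFM,ABS}, but it still needs
separate analyses of solvable, semisimple and Levi decomposable algebras.

The purpose of this article is to do without the list. Four symmetries
always give two commuting ones. Unless these are proportional, they are
translations in suitable variables, and the algebra becomes a space of
functions closed under differentiation. Linear algebra over $\mathbb C$ then
produces a proportional pair, with no exceptional cases. The device of
rectifying commuting fields and looking at their eigenvectors is classical
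and is also used in \cite{ABMS}. The idea of linearizing by a proportional
pair comes from Theorem~4.1 of \cite{DKMW}. We need a version with one complex
field and prove it directly.

Section~\ref{form} fixes the setting. Sections~\ref{conn} and~\ref{finite}
contain the whole proof for finite $n$ and replace the argument of
\cite{DKMW}. Section~\ref{infinite} adds the case $n=\infty$. That case is
asserted in \cite{DKMW,review}, but it does not follow from a list of
finite-dimensional algebras. Section~\ref{concl} summarizes the results.

\section{\large\bf Formulation of the problem}\label{form}

A DODS has the form
\begin{equation}\label{dods}
\dot y=f(x,y,y_-),\qquad G\equiv x_--g(x,y,y_-)=0,\qquad x_-<x ,
\end{equation}
where $f$ and $g$ are smooth and the points $p=(x,y)$, $p_-=(x_-,y_-)$ lie in
a connected open set $M\subset\mathbb R^2$. As in \cite{DKMW}, the problem is
local. We work where
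\begin{equation}\label{nondeg}
f_{y_-}\neq0,\qquad (g_x,g_y)\neq(0,0).
\end{equation}
These are the local forms of the conditions $f_{y_-}\not\equiv0$ and
$g\not\equiv\mbox{const}$ of \cite{DKMW}. (If $g=g(y_-)$, the substitution
$\bar x=x-g(y)$ leads to the excluded case $\bar x_-=\mbox{const}$.)

Equations (\ref{dods}) define a three-dimensional manifold $\Sigma$ in the
space $(x,y,x_-,y_-,\dot y)$. Conditions (\ref{nondeg}) say that
$(x,y,\dot y)$ are local coordinates on $\Sigma$ and that $p_-$, like $p$, is
a submersion $\Sigma\to M$. The word {\it generic} refers to an open dense
set.

A change of variables is a local diffeomorphism of a neighbourhood of the two
points $p,p_-$. It preserves the properties just stated wherever the new
$\dot y$ is finite, and this is so generically. The inequality $x_-<x$ can be
restored by adding a constant to $x$ near $p_-$. The DODS is
{\it linearizable} if, near a generic point of $\Sigma$, a change of variables
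brings it to the form
\begin{equation}\label{lin}
\dot y=\alpha(x)y+\beta(x)y_-+\gamma(x),\qquad x_-=g(x),
\qquad \beta\neq0,\quad g'\neq0 .
\end{equation}

A {\it symmetry} is an analytic vector field
$X=\xi\partial_x+\eta\partial_y$ on $M$ whose prolongation
\begin{equation}\label{prol}
\pr X=X+X^-+(D\eta-\dot y\,D\xi)\,\partial_{\dot y},
\qquad D=\partial_x+\dot y\,\partial_y ,
\end{equation}
is tangent to $\Sigma$. A superscript minus denotes the same field or function
written in the variables $x_-,y_-$. A {\it complex symmetry} is a field whose
real and imaginary parts are symmetries. Throughout, $L$ is a real Lie algebra
of symmetries, $n=\dim L$, and $L^{\mathbb C}=L+iL$.

\begin{remark}\rm
Analyticity ties a field near $p$ to the same field near $p_-$. In
\cite{DKMW} this is done by using one normal form from \cite{GKO} at both
points. Each of those normal forms is analytic or contains the pair
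$\partial_y,\ x\partial_y$, to which Theorem~\ref{pair} applies at once. So
all cases considered there are covered here.

Without such a tie the theorem is false. In the system $\dot y=y_-$,
$x_-=y-xy_-$, the delayed point records the intercept and slope of the tangent
line at $p$. The system admits the eight-dimensional projective algebra,
acting on points near $p$ and on lines near $p_-$. It is not linearizable,
because the curves $\{p:G(p,p_-)=0\}$ depend on two parameters, while for
(\ref{lin}) they depend on one.
\end{remark}

\section{\large\bf Linearly connected symmetries}\label{conn}

Two fields $X,Y$, independent over the constants, are {\it linearly connected}
if $X\wedge Y=0$. Then $Y=\lambda X$ wherever $X\neq0$. By analyticity,
$\lambda$ is not constant on any open set.

\begin{lemma}\label{split}
Let $X$ and $Y=\lambda X$ be linearly connected complex symmetries. Then
$\lambda^-\neq\lambda$ at generic points of $\Sigma$, and $XG=X^-G=0$ on
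$\Sigma$.
\end{lemma}

\begin{proof}
The field
$$
\pr Y-\lambda\pr X=(\lambda^--\lambda)X^-
+(\lambda_x+\dot y\lambda_y)(\eta-\dot y\xi)\,\partial_{\dot y}
$$
is tangent to $\Sigma$. Suppose that $\lambda^-=\lambda$ on an open part of
$\Sigma$. Applying the field to $\dot y-f$, we get
$(\lambda_x+\dot y\lambda_y)(\eta-\dot y\xi)=0$ on an open set of values
$(x,y,\dot y)$. This forces $d\lambda=0$ there, which is impossible. So
$\lambda^-\neq\lambda$ generically. Applying the field to $G$ now gives
$X^-G=0$, and then $XG=\pr X\,G-X^-G=0$.
\end{proof}

We call $(X,Y)$ a {\it linearizing pair} of $L$ if $X\in L$ and
$Y\in L^{\mathbb C}$ are linearly connected and $[X,Y]=aX+bY$ with constants
$a,b\in\mathbb C$.

\begin{theorem}\label{pair}
A DODS with a linearizing pair is linearizable. More precisely, $b$ is real.
Near a generic point, any variables in which $X=\partial_y$ give the form
(\ref{lin}), after $y$ is replaced by $e^{-by}$ if $b\neq0$.
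\end{theorem}

\begin{proof}
Let $X=\partial_y$ near $p$ and $p_-$. By Lemma~\ref{split}, both $\partial_y$
and $\partial_{y_-}$ are tangent to the hypersurface $G=0$. The delay relation
therefore involves only $x$ and $x_-$. Since $p$ and $p_-$ are submersions, it
reads $x_-=g(x)$ with $g'\neq0$. Invariance under $X$ gives
$\dot y=F(x,y-y_-)$, and the derivative $F'$ in the second argument is nonzero.
Invariance under $Y=\lambda\partial_y$ gives
$$
\lambda_x+\lambda_yF=(\lambda-\lambda^-)F' .
$$
Differentiation with respect to $y_-$ yields
$$
(\lambda-\lambda^-)F''=(\lambda_y-\lambda_y^-)F' .
$$
The commutation relation says that $\lambda_y=a+b\lambda$ at both points.
Since $\lambda\neq\lambda^-$, we obtain
\begin{equation}
F''=bF' .
\end{equation}
In particular, $b$ is real. If $b=0$, the equation is linear. Otherwise
$F=\alpha(x)+\beta(x)e^{b(y-y_-)}$, and $w=e^{-by}$ satisfies
$\dot w=-b\alpha w-b\beta w_-$.
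\end{proof}

\section{\large\bf Finite-dimensional symmetry algebras}\label{finite}

In this section $n<\infty$.

\subsection{Commuting symmetries}

The first lemma is a standard consequence of two textbook facts \cite{Knapp}.
Cartan subalgebras of a real semisimple Lie algebra are abelian. If they are
one-dimensional, the algebra is $\mathfrak{sl}(2,\mathbb R)$ or
$\mathfrak{so}(3)$.

\begin{lemma}\label{commute}
If $n\geq3$, then either $L$ has two independent commuting elements, or it is
isomorphic to $\mathfrak{sl}(2,\mathbb R)$ or $\mathfrak{so}(3)$.
\end{lemma}

\begin{proof}
Suppose there are no such elements. A nonzero Abelian ideal would be a line
$\mathbb RX$. Then $\mathrm{ad}\,X$ would have rank at most one, hence a kernel
of dimension at least two, a contradiction. So $L$ is semisimple. Its Cartan
subalgebras are Abelian and therefore one-dimensional.
\end{proof}

\begin{proposition}\label{affine}
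Suppose that $L$ has two independent commuting elements $X_1,X_2$ and no
linearizing pair. Then, in suitable local coordinates $(u,v)$, it is spanned by
$\partial_u$, $\partial_v$ and at most one homogeneous linear field. The matrix
of that field is invertible.
\end{proposition}

\begin{proof}
Since $(X_1,X_2)$ is not a linearizing pair, $X_1\wedge X_2\neq0$ generically.
Choose local coordinates with $X_1=\partial_u$, $X_2=\partial_v$. Then
$L^{\mathbb C}$ is a finite-dimensional space of $\mathbb C^2$-valued functions
of $u,v$, closed under partial differentiation. We claim that it contains no
field
\begin{equation}\label{forbidden}
Y=\ell X\qquad\mbox{or}\qquad Y=e^{\ell}X ,
\end{equation}
where $X=c_1X_1+c_2X_2\neq0$, $c_i\in\mathbb C$, and $\ell\neq0$ is a complex
linear form in $u,v$.

Indeed, for such a field $X\wedge Y=0$, and $[X,Y]$ is a constant multiple of
$X$ or of $Y$. By analyticity these relations hold on all of $M$.
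Lemma~\ref{split} gives $c_1X_1G+c_2X_2G=0$. By (\ref{nondeg}), the real numbers
$X_1G$ and $X_2G$ are not both zero at a generic point. So the ratio $c_1:c_2$
is real, and after rescaling $X\in L$. Then $(X,Y)$ is a linearizing pair,
contrary to the hypothesis. The claim has three consequences.

\begin{enumerate}
\item {\it All fields are polynomial.} If one of the commuting operators
$\partial_u,\partial_v$ had a nonzero eigenvalue on $L^{\mathbb C}$, a common
eigenvector would have the form $e^{\ell}X$. So both operators are nilpotent.

\item {\it The space $\Lambda$ of homogeneous linear fields in $L^{\mathbb C}$
has dimension at most one.} A linear field with a matrix of rank one has the
form $\ell X$. So all nonzero elements of $\Lambda$ have invertible matrices.
But every two-dimensional complex space of matrices contains a nonzero singular
matrix.

\item {\it No field has degree greater than one.} Otherwise differentiation
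gives a field of degree two, with quadratic part $Q\neq0$. The constant fields
lie in $L^{\mathbb C}$, so $Q_u,Q_v\in\Lambda$, and these two fields are
dependent. Thus a nonzero constant combination of $\partial_u,\partial_v$
annihilates both components of $Q$, which means that $Q=\ell^2X$. One more
differentiation gives $\ell X\in\Lambda$, which is excluded.
\end{enumerate}
Together these prove the proposition.
\end{proof}

\subsection{Dimensions $n\geq4$}

If $n\geq4$, Lemma~\ref{commute} supplies two independent commuting elements.
Without a linearizing pair, Proposition~\ref{affine} would give $n\leq3$. In
view of Theorem~\ref{pair}, we have proved the main result.

\begin{theorem}\label{main}
If a DODS admits a symmetry algebra of finite dimension $n\geq4$, then the
algebra has a linearizing pair. The DODS is therefore equivalent to a linear
system (\ref{lin}), with a delay independent of the solution.
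\end{theorem}

\subsection{Dimensions $n\leq3$}\label{low}

The same two statements determine, near a generic point, the algebras that a
nonlinearizable DODS can admit. We use the labels of \cite{DKMW} and the
standard fact that a transitive Lie algebra of vector fields is determined
locally by the abstract algebra and its isotropy subalgebra \cite{Olver}.

\begin{itemize}
\item For $n=1$ the field can be rectified. This is $\mathbf A_{1,1}$.

\item For $n=2$ the algebra is transitive by Theorem~\ref{pair}. The two
abstract algebras give $\mathbf A_{2,2}$ and $\mathbf A_{2,4}$.

\item For $n=3$ with a commuting pair, Proposition~\ref{affine} applies. The
three types of real Jordan form give $\mathbf A^a_{3,2}$, $\mathbf A_{3,4}$ and
$\mathbf A^b_{3,6}$.

\item The remaining algebras are $\mathfrak{sl}(2,\mathbb R)$ and
$\mathfrak{so}(3)$. They are transitive, since otherwise a basis of a generic
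isotropy subalgebra would be a linearizing pair. They have, respectively, three
conjugacy classes of one-dimensional subalgebras and one such class. These give
$\mathbf A_{3,8}$, $\mathbf A_{3,9}$, $\mathbf A_{3,10}$ and
$\mathbf A_{3,12}$.
\end{itemize}
These are exactly the algebras in Table~2 of \cite{DKMW}. Their invariants are
computed there, and we do not repeat that calculation.

\section{\large\bf Infinite-dimensional symmetry algebras}\label{infinite}

An infinite-dimensional Lie algebra need not contain a commuting pair, so this
case calls for a different argument. Let $V$ be a vector space of analytic
fields on $M$. Write $j^kX(p)$ for the derivatives of order at most $k$ of the
coefficients of $X$ at $p$. We use two observations.

\begin{enumerate}
\item[(i)] The rank of the map $X\mapsto j^kX(p)$ on $V$ is independent of
coordinates. Its minors are analytic, so the rank is maximal on an open dense
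subset of $M$. Generically it is therefore the same at $p$ and at $p_-$. This
also holds for $X\mapsto(X(p),\mathrm{div}X(p))$, because a change of
coordinates alters the divergence by a linear function of $X(p)$.

\item[(ii)] Suppose that, for all $p$ in an open set, $j^kX(p)=0$ implies
$j^{k+1}X(p)=0$ for $X\in V$. Then $\dim V<\infty$. Indeed, where the rank is
constant we have locally $j^{k+1}X=T\,j^kX$, with a smooth matrix $T$
independent of $X$. So $j^kX$ solves a linear ODE along every curve, and its
value at one point determines $X$.
\end{enumerate}

\begin{theorem}\label{inf}
If $n=\infty$, then $L$ contains two commuting linearly connected fields. Hence
the conclusion of Theorem~\ref{main} holds in this case too.
\end{theorem}

\begin{proof}
We work near a generic point and shrink its neighbourhood as needed.

\smallskip
{\it Step 1. The delay relation.}
The symmetries permute the curves $\{p:G(p,p_-)=0\}$. Suppose that their normal
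direction $g_x:g_y$ has a nonzero derivative in $y_-$ somewhere. Then locally
there is exactly one curve for each point and direction in an open set, so the
curves are the solutions of a second-order ODE. By Lie's theorem such an
equation has at most eight independent point symmetries
\cite[Chapter~6]{Olver}, a contradiction.

Hence the level curves of $g(\cdot,\cdot,y_-)$ do not depend on $y_-$, and the
delay relation can be written as $t(p)=s(p_-)$ with $dt\neq0$, $ds\neq0$. Take
$t$ as the variable $x$ near $p$, and $s-1$ near $p_-$. Then $x_-=x-1$. Put
$z=y_-$ and $\theta(x,z)=\eta(x-1,z)$. Invariance of the delay relation says
that $\xi(x,y)=\xi(x-1,z)$, so both equal a function $\xi(x)$. The other
determining equation is
\begin{equation}\label{det}
\eta_x+(\eta_y-\xi')f=\xi f_x+\eta f_y+\theta f_z,\qquad f_z\neq0 .
\end{equation}

{\it Step 2. For a dense set of points $(x,y,z)$ there is an $X\in L$ with}
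\begin{equation}\label{special}
j^2X(p_-)=0,\qquad X(p)\neq0 .
\end{equation}
Suppose that there is no such field at any point of some open box. Let $K$ and
$K^-$ be the kernels of $j^2$ on $L$ at $p$ and $p_-$. Fix $x,z$ and
$X\in K^-$. Then $\xi,\xi',\xi'',\theta,\theta_x,\theta_{xx}$ vanish at
$(x,z)$, and $\eta(x,y)=0$ for all $y$. Equation (\ref{det}) and its first two
$x$-derivatives give in turn, for all $y$,
$$
\eta_x=0,\qquad \eta_{xx}=0,\qquad \eta_{xxx}=\xi'''f .
$$
The first two relations show that $K^-\subset K$, so $K^-=K$ by (i). In
particular $K^-$ does not depend on $z$, and the third relation holds for all
$z$. Since $f_z\neq0$, it gives $\xi'''=\eta_{xxx}=0$. Thus $j^3X(p)=0$ for
every $X\in K$, which contradicts (ii).

\smallskip
{\it Step 3. Reduction to $f=z$.}
A field (\ref{special}) has $\eta\neq0$ at $p$. For it, the first two
$z$-derivatives of (\ref{det}) read $\eta_yf_z=\eta f_{yz}$ and
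$\eta_yf_{zz}=\eta f_{yzz}$ at the given point. Hence $(f_{yz}/f_z)_z=0$ on a
dense set, and so everywhere. This means that $f_z=\mu(x,y)\nu(x,z)$. Replacing
$y$ by $\int dy/\mu$ and $z$ by $\int\nu\,dz$, we get $f=z+\phi(x,y)$.

Now the $z$-derivative of (\ref{det}) is the identity $\eta_y=\xi'+\theta_z$.
So a field (\ref{special}) has $\eta_{xy}=\eta_{yy}=0$ at $p$, and the
$y$-derivative of (\ref{det}) reduces to $\eta\phi_{yy}=0$. By density,
$\phi=\alpha(x)y+\gamma(x)$. Replacing $y$ by $ye^{-\int\alpha\,dx}$ and $z$ by
$(z+\gamma)e^{-\int\alpha\,dx}$, we get $f=z$.

\smallskip
{\it Step 4. The pair.}
For $f=z$, equation (\ref{det}) gives
$$
\eta=cy+B(x),\qquad \theta=(c-\xi')z+B'(x),\qquad c=\mbox{const}.
$$
Let $V\subset L$ be the infinite-dimensional subspace on which $c=0$. Its
fields have divergence $0$ near $p_-$ and divergence $\xi'$ near $p$. By (i),
the divergence is generically a linear function of $X(p)$. So on some interval
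$$
\xi'=a(x)\xi+b(x)B
$$
for all $X\in V$, with fixed smooth functions $a,b$.

Suppose that $b\neq0$ on a subinterval, so that $B=(\xi'-a\xi)/b$. Then
$j^1X(p)=0$ means $\xi=\xi'=\xi''=0$. Each of the conditions $j^1X(p_-)=0$ and
$j^2X(p)=0$ means that, in addition, $\xi'''=0$. By (i) the kernels of $j^1$
at $p$ and $p_-$ have the same codimension, so all three conditions coincide
generically. This contradicts (ii).

Thus $b\equiv0$ and $\xi'=a\xi$. On a subspace of $V$ of codimension at most
one we then have $\xi=0$, that is, $X=B(x)\partial_y$ on an open set. Any two
independent fields of this subspace commute and are linearly connected there,
and by analyticity on all of $M$.
\end{proof}

\begin{remark}\rm
Conversely, the linear system (\ref{lin}) is invariant under
$\rho(x)\partial_y$ whenever $\rho'=\alpha\rho+\beta\,\rho\circ g$. Locally one
may prescribe any smooth $\rho$ near $x_-$ and find it near $x$ by a quadrature.
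So these smooth fields form an infinite-dimensional algebra. This is the
superposition principle, as in Theorem~5.2 of \cite{DKMW}.
\end{remark}

\section{\large\bf Conclusions}\label{concl}

By Theorems~\ref{main} and~\ref{inf}, a first-order DODS whose symmetry algebra
has dimension at least four, finite or infinite, is equivalent to a linear
equation with a solution independent delay. The linearizing variables come from
rectifying one symmetry. A nonlinearizable DODS has $0\leq n\leq3$, and its
algebra, if nonzero, is one of those in Section~\ref{low}.

For finite $n$ the tables of realizations are replaced by Lemma~\ref{commute}
and Proposition~\ref{affine}. The two exceptional algebras of \cite{DKMW}, the
similarity algebra and $\mathfrak{so}(3,1)$, need no separate treatment. Their
complexifications contain $\partial_w$ and $w\partial_w$ with $w=u+iv$. This is
a pair of the form (\ref{forbidden}) with a nonreal direction, which
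Lemma~\ref{split} does not allow.

\end{document}
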